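\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[shortlabels]{enumitem}
\DeclareMathOperator{\ord}{ord}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hO}{\hat{\Omega}}
\newcommand{\oO}{\overline{\Omega}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bn}{\mathbf{n}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\title[Generic differentials of reduced plane curves]{The Generic K\"ahler Differentials of a Reduced Plane Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
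Consider an equisingularity class of reduced germs of complex plane curves, with any number of branches. We give a closed formula for the set of values of the K\"ahler differentials of its generic curve, in terms of the multiplicities at the infinitely near points. We also show that the $\C[[x]]$-module of differentials of that curve has minimal and monotone Ap\'ery bases.

This extends to all reduced curves two theorems proved by Fortuny Ayuso and Rib\'on for branches. For a branch, we obtain an explicit expression for the $k$-th element of the generic semimodule. The main tool is a vanishing theorem for twisted logarithmic $1$-forms on a general sequence of blow-ups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
Which orders of contact can a $1$-form have with the branches of a generic plane curve of given topological type? How small can the degree in $y$ of a system of generators of its differentials be? Fortuny Ayuso and Rib\'on \cite{FR} answered both questions for irreducible curves. Here we answer them for all reduced curves.

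Let $\Gamma=\Gamma_1\cup\dots\cup\Gamma_r$ be a reduced germ of curve in $(\C^2,0)$, with primitive parametrizations $\Gamma_i(t)$. For $\omega$ in $\hO=\C[[x,y]]dx\oplus\C[[x,y]]dy$, put $\nu_i(\omega)=\ord_t(\Gamma_i^*\omega)+1$. The \emph{set of values} $\Lambda_\Gamma$ consists of the vectors $(\nu_1(\omega),\dots,\nu_r(\omega))$ that lie in $\Z^r$. It is the discrete invariant behind the solution of Zariski's classification problem \cite{Za}, both for branches \cite{HH} and for reduced curves \cite{HR}. We encode it in the \emph{Hilbert function}
\[
 h_\Gamma(v)=\dim \hO/\hO(v),\qquad \hO(v)=\{\omega:\nu_i(\omega)\ge v_i \text{ for all } i\},\qquad v\in\Z^r .
\]
Let $\epsilon_1,\dots,\epsilon_r$ be the canonical basis of $\Z^r$. A complex vector space is not a finite union of proper subspaces, so
\begin{equation}\label{equ:values}
 \Lambda_\Gamma=\{v\in\Z^r : h_\Gamma(v+\epsilon_i)>h_\Gamma(v)\text{ for all } i\}.
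\end{equation}

We recall what is known. For a \emph{given} curve, $\Lambda_\Gamma$ can be computed by the methods of Pol \cite{Po} (two branches) and of Carvalho and Hernandes \cite{CH}; see \cite{FR2,dA} for recent work on the irreducible case. The \emph{generic} $\Lambda_\Gamma$ in an equisingularity class was studied by Delorme \cite{De} for one Puiseux pair, and \cite{FR} gives an algorithm for it that covers every branch. For reducible curves, the generic results that we know of concern the number of moduli, the Tjurina number and the vector fields tangent to the curve. Brian\c{c}on, Granger and Maisonobe \cite{BGM} treated the type $x^a+y^b$. Genzmer gave a formula for the number of moduli of a branch \cite{G1}, and then an algorithm for both numbers for every reduced curve \cite{G2,G3}. Almir\'on and Hernandes \cite{AH} found a closed formula for the Tjurina number in a family of classes with two branches. The Tjurina number corresponds to the behaviour of $h_\Gamma(v)$ when all the $v_i$ are large. We determine the whole function.

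\strut

Let $\cC$ be an equisingularity class of reduced curves with numbered branches, none of them tangent to $x=0$ (subsection \ref{sub:class}). Let $n_i$ be the multiplicity of $\Gamma_i$ and $n=\sum n_i$. Let $\cI_\Gamma$ be the module of forms whose pull-back to every branch vanishes. To speak of Ap\'ery bases we need to compare values on different branches. So we choose a \emph{weight} $\alpha\in\mathbb{R}^r$ and put
\[
 \nu^\alpha(\omega)=\min_i\big(\nu_i(\omega)/n_i-\alpha_i\big).
\]

\begin{defi}\label{def:nice}
Fix a list $\oO_1,\oO_2,\dots$ of $1$-forms. A family $\Omega_1,\dots,\Omega_n$ is a \emph{nice basis} of weight $\alpha$ for $\Gamma$ if
\begin{enumerate}[(i)]
\item $\hO=\C[[x]]\Omega_1\oplus\dots\oplus\C[[x]]\Omega_n\oplus\cI_\Gamma$;
\item $\nu^\alpha(\sum g_j\Omega_j)=\min_j(\ord_x g_j+\nu^\alpha(\Omega_j))$ for all $g_j\in\C[[x]]$;
\item $\Omega_j\in\C^*\oO_j+\sum_{k<j}\C[[x]]\oO_k$ for all $j$ (\emph{minimality});
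\item $\nu^\alpha(\Omega_1)\le\dots\le\nu^\alpha(\Omega_n)$ (\emph{monotonicity}).
\end{enumerate}
The \emph{standard list} is $dx,dy,y\,dx,y\,dy,y^2dx,y^2dy,\dots$, and the \emph{transposed list} is $dy,dx,y\,dy,y\,dx,y^2dy,y^2dx,\dots$
\end{defi}

For $r=1$ the weight is irrelevant, and (ii) says that the values of the $\Omega_j$ are pairwise incongruent modulo $n$. Thus \cite[Theorem 1.1]{FR} states that a generic branch has a nice basis for the standard list.

\begin{teo}\label{teo:nice}
Let $\cC$ be any equisingularity class of reduced plane curves.
\begin{enumerate}[(a)]
\item Every $\Gamma$ in a non-empty Zariski open subset of $\cC$ has nice bases of all weights for the transposed list. The numbers $\nu^\alpha(\Omega_j)$ depend only on $\cC$ and $\alpha$.
\item The same holds for the standard list if the curves in $\cC$ have at most two tangent lines. If they have three or more, there is a weight for which no curve in $\cC$ has a nice basis for the standard list.
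\end{enumerate}
\end{teo}

For a fixed weight, the forms can be taken to depend polynomially on the generic curve (Remark \ref{rem:poly}). Their values are given by equation \eqref{equ:sj} together with the next theorem, which is our main result.

Let $K$ be a cluster of infinitely near points that resolves $\Gamma$ (subsection \ref{sub:cluster}), and let $e^i_p$ be the multiplicity of $\Gamma_i$ at $p\in K$. Write $q\to p$ if $q$ is proximate to $p$, and $z^+=\max(z,0)$. For $m,m'\in\Z^K$ put
\[
 \langle m,m'\rangle=\sum_{p\in K}m_pm'_p,\qquad \rho_p(m)=m_p-\sum_{q\to p}m_q,
\]
\[
 \psi(m)=\sum_{p\in K}\big(m_p^2+\min(1,\rho_p(m))\big).
\]

\begin{teo}\label{teo:values}
For $v\in\Z^r$, define
\begin{equation}\label{equ:H}
 H(v)=\min_{m\in\Z^K}\Big\{\psi(m)+\sum_{i=1}^r\big(v_i-1-\langle m,e^i\rangle\big)^+\Big\}.
\end{equation}
Then $h_\Gamma\le H$ for every $\Gamma\in\cC$, and $U=\{\Gamma\in\cC:h_\Gamma=H\}$ is a non-empty Zariski open set. Hence the generic set of values is
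\[
 \Lambda_\cC=\{v\in\Z^r:H(v+\epsilon_i)>H(v)\text{ for all } i\}.
\]
Moreover, given $\Gamma_\circ\in\cC$, there is a curve in $U$ whose exceptional divisor, marked with the points where the branches meet it, is isomorphic to that of $\Gamma_\circ$.
\end{teo}

For instance, an ordinary multiple point has
\[
 H(v)=\min_{m\in\Z}\Big\{m^2+\min(1,m)+\sum_i(v_i-1-m)^+\Big\},
\]
and this function is attained whatever the cross-ratios of the tangent lines are. For a branch the variables in \eqref{equ:H} can be separated, and the algorithm of \cite[Theorem 1.2]{FR} can be replaced with a formula.

\begin{teo}\label{teo:branch}
Let $P_0,P_1,\dots$ be the infinite sequence of infinitely near points of a generic branch $\Gamma\in\cC$, with multiplicities $e_0,e_1,\dots$ Write $\Lambda_\Gamma=\{\lambda_0<\lambda_1<\cdots\}$. Then $\lambda_k-1$ is the maximum of $\sum_j m_je_j$ over the finitely supported sequences of integers $m_j\ge0$ such that
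\[
 m_0(m_0+1)+\sum_{j\ge1,\ P_j\ \mathrm{free}}m_j^2+\sum_{P_j\ \mathrm{satellite}}m_j(m_j-1)\le k .
\]
\end{teo}

For the characteristic $(6;9,10)$, the multiplicities are $6,3,3,1,1,\dots$ and the satellite points are $P_2,P_4,P_5$. The formula gives $6$, $9$, $12$, $15$, $16$, $18$, $19$, $21$, $22$, $24$, $25$, $26,\dots$ This agrees with the Ap\'ery set $6,9,16,19,26,29$ produced by the algorithm of \cite{FR}.

\subsection{Invariant divisors and blow-up}
As in \cite{FR}, blowing up leads to pairs $(\Gamma,E)$. Here $E=\{x^{\delta_x}y^{\delta_y}=0\}$, with $\delta_x,\delta_y\in\{0,1\}$, has no component in common with $\Gamma$. When $\delta_x=1$ we allow $\Gamma$ to be tangent to $x=0$, and $n_i$ denotes the intersection number of $\Gamma_i$ with $x=0$.

Let $\hO_E$ be the module of forms that leave $E$ invariant; it is generated by $y^{\delta_y}dx$ and $x^{\delta_x}dy$. Using it in place of $\hO$, we define $\hO_E(v)$, $h^E_\Gamma$, $\cI_{E,\Gamma}$ and nice bases. The standard list is now that of \cite[Section 4]{FR}. It starts with $dx,\ x^{\delta_x}dy$ if $\delta_y=0$, and with $x^{\delta_x}dy,\ y\,dx$ if $\delta_y=1$. It continues by $\oO_{j+2}=y\oO_j$. Let $K$ resolve $\Gamma\cup E$, and let $e^E_p$ be the multiplicity of the strict transform of $E$ at $p$.

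\begin{teo}\label{teo:pairs}
Let $\cC$ be an equisingularity class of pairs $(\Gamma,E)$, and put
\[
 H^E(v)=\min_{m\in\Z^K}\Big\{\psi(m)-\langle m,e^E\rangle+\sum_{i=1}^r\big(v_i-1-\langle m,e^i\rangle\big)^+\Big\}.
\]
\begin{enumerate}[(a)]
\item We have $h^E_\Gamma\le H^E$ on $\cC$, and $U=\{\Gamma\in\cC:h^E_\Gamma=H^E\}$ is a non-empty Zariski open set.
\item If $\delta_x=1$, or if $\Gamma\cup E$ has at most two tangent lines, then every $\Gamma$ in a non-empty Zariski open set has nice bases of all weights for the standard list. In the remaining cases there is a weight for which no $\Gamma\in\cC$ has such a basis.
\end{enumerate}
\end{teo}

We write $H^E_\Gamma$ when the curve needs to be specified. Blow up the origin, and let $q$ run over the points where the strict transform of $\Gamma$ meets the exceptional line. Let $\tilde\Gamma_q$ and $E_q^0$ be the germs at $q$ of the strict transforms of $\Gamma$ and $E$. Let $E^1_q$ be the union of $E^0_q$ and the exceptional line. For $v\in\Z^r$, let $v_q$ consist of the coordinates of $v$ indexed by the branches through $q$.

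\begin{teo}\label{teo:blow}
Let $\mathbf{e}\in\Z^r$ be the vector of multiplicities of the branches of $\Gamma$. Then
\[
 H^E_\Gamma(v)=\min_{\substack{m\in\Z\\ \iota\in\{0,1\}}}
 \Big\{m(m+\iota-\delta_x-\delta_y)+1-\iota+\sum_q H^{E_q^\iota}_{\tilde\Gamma_q}\big((v-m\mathbf{e})_q\big)\Big\}.
\]
\end{teo}

The proofs do not use the results of \cite{FR}. Their core is Theorem \ref{teo:vanishing}: on a general sequence of blow-ups, the conditions that a $1$-form satisfies along the exceptional divisor are independent.

Several ingredients have precedents. Genzmer \cite{G2,G3} used the fact that the foliations tangent to a generic curve follow its deformations, and coloured the dual tree by dicriticality. The part of our argument that deals with invariant components ends with the index formula of Camacho and Sad \cite{CS}, and is akin to Wahl's vanishing theorems \cite{Wa}. Nagy and N\'emethi \cite{NN} expressed the cohomology of line bundles on generic surface singularities through minima of a Riemann--Roch function. Theorem \ref{teo:branch} is an analogue for differentials of a formula of Bodn\'ar and N\'emethi \cite{BN} for the semigroup.

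\strut

Section \ref{sec:setting} fixes the setting. The vanishing theorem is proved in section \ref{sec:vanishing}. In section \ref{sec:values} we deduce the formulas for the generic values, and in section \ref{sec:nice} we derive the existence of nice bases from them.

\section{Equisingularity class of a reduced pair $(\Gamma,E)$}\label{sec:setting}
We refer to \cite{Ca,Wall} for the classical facts on Puiseux series and infinitely near points. We write $\mm=(x,y)$ and $\bn=(n_1,\dots,n_r)$, and we omit $E$ when it is empty.

\subsection{Parameters for the class}\label{sub:class}
Parametrize $\Gamma_i$ as $(t^{n_i},y_i(t))$ and put $\zeta_i=y_i(x^{1/n_i})$. The \emph{contact} of $\Gamma_i$ and $\Gamma_j$ is the largest order of $\zeta_i-\zeta_j'$, where $\zeta_j'$ is a conjugate of $\zeta_j$. We normalize the parametrizations so that this maximum is attained by $\zeta_i-\zeta_j$ for all $i\neq j$. To do so, choose each $\zeta_j$ in turn so that it realizes the largest of its contacts with the preceding branches.

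The class $\cC$ is the set of all normalized tuples $(y_1,\dots,y_r)$ with prescribed $n_i$, characteristic exponents and contacts. We also prescribe $\ord\zeta_i$ if $\delta_y=1$, and we require $\ord\zeta_i\ge1$ if $\delta_x=0$. The curves $\Gamma\cup E$ with $\Gamma\in\cC$ have the same topological type, as curves with numbered components. Conversely, any pair of this type is represented in $\cC$, in any coordinates in which $E$ has the given equation and, if $\delta_x=0$, the line $x=0$ is not tangent to $\Gamma$.

The set $\cC$ is defined by finitely many linear equations and inequations in the coefficients of the $y_i$. A Zariski open subset of $\cC$ is the complement of the common zeros of finitely many polynomials in these coefficients. Therefore a finite intersection of non-empty Zariski open subsets is non-empty.

\subsection{Clusters}\label{sub:cluster}
A \emph{cluster} is a finite set $K$ of infinitely near points that contains the origin $o$ and the predecessors of each of its points. Let $\pi:X\to\mathbb{A}^2$ be its blow-up. Let $D_p\subset X$ and $\overline D_p$ be the strict and total transforms of the exceptional line of $p$, and put $D=\sum D_p$. A \emph{cycle} is an integral combination of the $D_p$. The intersection form on cycles is negative definite, and for $N=\sum m_p\overline D_p$ we have
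\begin{equation}\label{equ:inter}
 -N^2=\sum m_p^2,\qquad -N\cdot D_p=\rho_p(m),\qquad N\cdot\tilde\Gamma_i=\langle m,e^i\rangle,
\end{equation}
where $\tilde\Gamma_i$ is the strict transform of $\Gamma_i$.

We say that $K$ \emph{resolves} the pair $(\Gamma,E)$, or $\Gamma\cup E$, if its points lie on $\Gamma$ and $\pi^{-1}(\Gamma\cup E)$ has normal crossings. Any such cluster can be used in our statements. The proximities and multiplicities do not change when $\Gamma$ varies in $\cC$. The minima that define $H$ and $H^E$ exist, since the functions involved differ from $\sum m_p^2$ by Lipschitz functions.

\subsection{The Hilbert function}
\begin{lem}\label{lem:box}
There is an integer $c\ge1$, depending only on $\cC$, such that the following holds for all $\Gamma\in\cC$. If $v_i\ge c$ then
\[
 h^E_\Gamma(v+\epsilon_i)=h_\Gamma^E(v)+1,\qquad \hO_E(v+\epsilon_i)+x\hO_E=\hO_E(v)+x\hO_E .
\]
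If $v_i\ge c$ for all $i$, then $\hO_E(v)+x\hO_E=\cI_{E,\Gamma}+x\hO_E$.
\end{lem}
\begin{proof}
The conductor of the local ring of $\Gamma$ and the values of $xy^{\delta_y}dx$ are constant on $\cC$. So, for $c$ large, every element of $\bigoplus_i t^{c-1}\C[[t]]dt$ is the pull-back of a multiple of $xy^{\delta_y}dx$, which lies in $x\hO_E$. The three equalities follow.
\end{proof}

Clearly $\hO_E(v+\epsilon_i)=\hO_E(v)$ if $v_i\le0$. Thus $h^E_\Gamma$ is determined by its restriction to the box $[0,c]^r$, and every module $\hO_E(v)+x\hO_E$ occurs for some $v$ in this box. Note also that $h^E_\Gamma(v)$ is the rank of a finite matrix whose entries are polynomials in the coefficients of $\Gamma$.

\section{$1$-forms on a general sequence of blow-ups}\label{sec:vanishing}
In this section $K$ is any cluster, sheaves are taken in the Zariski topology of $X$, and $\Omega$ is the space of polynomial $1$-forms on $\mathbb{A}^2$. Coherent sheaves on $X$ have finite-dimensional $H^1$ and zero $H^2$, and $H^1(\cO_X)=0$. Hence $H^1(\cO_P)=0$ for every effective cycle $P$.

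\subsection{The type of a $1$-form}
Let $(t,u)$ be coordinates at a general point of $D_p=\{t=0\}$. For $\pi^*\omega=A\,dt+B\,du$, put
\[
 w_p(\omega)=\min(2\ord_tA+1,\ 2\ord_tB).
\]
Thus $\lfloor w_p/2\rfloor$ is the order of $\pi^*\omega$ along $D_p$, and $w_p$ is odd exactly when $D_p$ is invariant by the foliation defined by $\omega$. The \emph{type} of $\omega\ne0$ is the cycle $\sum w_p(\omega)D_p$.

Any cycle $W=\sum W_pD_p$ can be written in a unique way as
\[
 W=2N+I,\qquad N=\sum m_p\overline D_p,\qquad I=\sum\iota_pD_p,\qquad \iota_p\in\{0,1\}.
\]
We keep this notation throughout, and write $\rho_p=\rho_p(m)$. Define the locally free sheaf
\[
 \cF_W=\Omega^1_X(\log I)(-N-I)\subset\Omega^1_X(-N).
\]
Its sections are the rational forms that are regular off $D$ and satisfy $w_p\ge W_p$. By Hartogs' theorem, $H^0(\cF_W)\subset\Omega$. The residue along $D_p$ in the odd case, and the restriction to $D_p$ in the even case, give
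\begin{equation}\label{equ:quot}
 \cF_W/\cF_{W+D_p}\simeq
 \begin{cases}
 \cO_{D_p}(-N-I)&\text{if $W_p$ is odd},\\
 \Omega^1_{D_p}(-N)&\text{if $W_p$ is even}.
 \end{cases}
\end{equation}
These line bundles on $D_p\simeq\mathbb{P}^1$ have degrees $\rho_p-I\cdot D_p$ and $\rho_p-2$ respectively. Put
\[
 \chi(W)=-N\cdot(N+I)+\sharp\{p:\iota_p=0\}.
\]
By \eqref{equ:inter},
\begin{align}
 \chi(W)&=\sum_p\big(m_p^2+\iota_p\rho_p+1-\iota_p\big)\label{equ:chi1}\\
 &=\sum_p\Big(m_p\big(m_p+\iota_p-\textstyle\sum_{q:\,p\to q}\iota_q\big)+1-\iota_p\Big).\label{equ:chi2}
\end{align}
Equation \eqref{equ:chi1} shows that $\psi(m)$ is the minimum of $\chi(2N+I)$ over all choices of $I$.

\begin{lem}\label{lem:RR}
For every cycle $W$, we have
\[
 \dim\Omega/H^0(\cF_W)=\chi(W)-h^1(\cF_W).
\]
\end{lem}
\begin{proof}
When $W$ is replaced with $W+D_p$, the sum $\dim\Omega/H^0(\cF_W)+h^1(\cF_W)$ increases by the Euler characteristic of \eqref{equ:quot}. So does $\chi(W)$. Indeed, in the odd case $(N,I)$ becomes $(N+D_p,I-D_p)$ and $\chi$ increases by $\rho_p-I\cdot D_p+1$. In the even case $(N,I)$ becomes $(N,I+D_p)$ and $\chi$ increases by $\rho_p-1$.

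It remains to treat $W=0$, that is, to see that $h^1(\Omega^1_X)=\sharp K$. For a point blow-up $\sigma$ with exceptional line $C$, the exact sequence $0\to\sigma^*\Omega^1\to\Omega^1\to\Omega^1_C\to0$ shows that $h^1$ increases by one.
\end{proof}

\subsection{Families of clusters}
Let $\Theta=T_X(-\log D)$ be the sheaf of vector fields tangent to $D$. It contains the sheaf $T_X(-D)$ of those that vanish on $D$. For $\theta\in\Theta$, the Lie derivative $L_\theta$ preserves each $\cF_W$.

\begin{defi}\label{def:general}
The cluster $K$ is \emph{general} if, for all $W\ge0$ and $\omega\in H^0(\cF_W)$, the map $H^1(T_X(-D))\to H^1(\cF_W)$ induced by $\theta\mapsto L_\theta\omega$ is zero.
\end{defi}

\begin{pro}\label{pro:general}
Given a cluster, there is a general cluster with the same proximities and an isomorphic exceptional divisor.
\end{pro}
\begin{proof}
\textbf{The family.} The clusters with the given proximities form a family $(\mathcal X,\mathcal D)\to S$, where $S$ is a smooth variety, $\mathcal X\to S$ is smooth and $\mathcal D$ is a relative normal crossings divisor. It is built one point at a time. To add a point $p$, let $S'\subset\mathcal X$ be the set of points that lie on $\mathcal D_q$ exactly for those $q$ with $p\to q$. Then blow up $\mathcal X\times_SS'$ along its tautological section.

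A local vector field $\xi$ on $S$ lifts, on the members of an affine cover of $\mathcal X$, to vector fields $\xi_i$ tangent to $\mathcal D$. The cocycle $\xi_i-\xi_j$ defines the Kodaira--Spencer map $\kappa:T_sS\to H^1(X_s,\Theta)$.

We claim that $\kappa$ is onto at every $s$, and argue by induction on $\sharp K$. For one point, $\Theta=\cO(-D)\partial_x\oplus\cO(-D)\partial_y$, so $H^1(\Theta)=0$. Let $\sigma:X'\to X$ be the blow-up of a further point $p$, and let $\Sigma$ be the fibre of $S'\to S$ through $p$. If $p$ is a corner of $D$, then $\Theta'=\sigma^*\Theta$. Otherwise, take coordinates $(t,u)$ at $p$ with $D=\{t=0\}$; then $\Theta'=\cO\, t\partial_t\oplus\cO(-D_p)\partial_u$ near $D_p$. In both cases $R^1\sigma_*\Theta'=0$ and $\Theta/\sigma_*\Theta'=T_p\Sigma$. We get an exact sequence
\[
 T_p\Sigma\to H^1(X',\Theta')\to H^1(X,\Theta)\to0 .
\]
The Kodaira--Spencer maps send the exact sequence $T_p\Sigma\to T_pS'\to T_sS\to0$ to this one. On the right, this holds because the $\xi_i$ can be obtained from fields on $\mathcal X\times_SS'$ tangent to the section. On the left the map is the identity up to sign: when $p=(0,\varepsilon)$ moves in a fixed $X$, the field $\partial_\varepsilon$ lifts to $\partial_\varepsilon+\partial_u$ near $p$ and to $\partial_\varepsilon$ elsewhere. The claim follows.

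\textbf{Fixing the divisor.} Let $Z_p$ be the set of corners of $D$ on $D_p$. The exact sequence
\[
 0\to T_X(-D)\to\Theta\to\bigoplus_pT_{D_p}(-Z_p)\to0
\]
gives a surjection $H^1(\Theta)\to\bigoplus H^1(T_{D_p}(-Z_p))$. Its composition with $\kappa$ is the differential of the map that sends $s$ to the moduli of the pointed lines $(D_p,Z_p)$ with $\sharp Z_p\ge4$. So this map is a submersion. Replace $S$ with a connected component of the fibre that contains the given cluster. Then $S$ is smooth and irreducible, and $\kappa(T_sS)$ is the image of $H^1(T_X(-D))$ for every $s\in S$.

\textbf{Extending the forms.} Fix $W\ge0$. Let $\tilde\cF_W\subset\Omega^1_{\mathcal X/S}$ be the relative version of $\cF_W$, and $\mathcal Q$ the quotient. The support of $\mathcal Q$ is proper over $S$, and $\mathcal Q$ is flat over $S$ by the relative version of \eqref{equ:quot}. The space $H^0(X_s,\cF_W)$ is the kernel of $\Omega\to H^0(X_s,\mathcal Q|_{X_s})$, and this map factors through $\Omega/\mm^k\Omega$ for some $k$ independent of $s$.

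By Grauert's theorem \cite[III.12.9]{Ha}, over a dense open set $S_W$ these maps form a morphism of vector bundles of constant rank. So, for $s\in S_W$, any $\omega\in H^0(X_s,\cF_W)$ extends to a section $\tilde\omega$ of $\tilde\cF_W$ over a neighbourhood of $s$ in $S$.

The fields $\xi_i$ project to $S$ and are tangent to $\mathcal D$, so the $L_{\xi_i}\tilde\omega$ are well-defined sections of $\tilde\cF_W$. Their restrictions to $X_s$ exhibit $(L_{\xi_i-\xi_j}\omega)$ as a coboundary. Hence every point of $\bigcap_WS_W$ gives a general cluster. This countable intersection is non-empty by Baire's theorem.
\end{proof}

\subsection{The vanishing theorem}
\begin{teo}\label{teo:vanishing}
Let $K$ be a general cluster, and let $W$ be the type of a non-zero form $\omega\in\Omega$. Then $H^1(X,\cF_W)=0$.
\end{teo}

Write $\cF=\cF_W$. We deal first with the invariant components, for which $K$ need not be general.

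\begin{lem}\label{lem:invariant}
$H^1(\cF|_P)=0$ for every effective cycle $P$ supported on $I$.
\end{lem}
\begin{proof}
Let $P$ be a minimal counterexample, and let $K_X$ be a canonical divisor. Serre duality on $P$ gives a non-zero morphism
\[
 \eta:\cF|_P\to\cO_P(K_X+P).
\]
Its restriction to any $D_p\le P$ is non-zero. Otherwise $\eta$ would take values in the subsheaf $\cO_{P-D_p}(K_X+P-D_p)$, and $P-D_p$ would be a smaller counterexample. Moreover $\eta(\omega)=0$, because $H^0(\cO_P(K_X+P))$ is dual to $H^1(\cO_P)=0$.

For $D_p\le P$, the residue and the adjunction formula give an exact sequence
\[
 0\to\cO_{D_p}(K_X-N)\to\cF|_{D_p}\to\cO_{D_p}(-N-I)\to0 .
\]
Since $w_p(\omega)=W_p$, the image of $\omega$ in the quotient is non-zero. In particular $-(N+I)\cdot D_p\ge0$. At the generic point, $\cF|_{D_p}$ is spanned by $\omega$ and the subbundle, so $\eta$ is non-zero on the subbundle. Comparing degrees, we get $(P+N)\cdot D_p\ge0$. Therefore
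\begin{equation}\label{equ:chain}
 (P-P_{\rm red})\cdot D_p\ \ge\ (P-I)\cdot D_p\ \ge\ -(N+I)\cdot D_p\ \ge\ 0
\end{equation}
for all $D_p\le P$. By negative definiteness, $P=P_{\rm red}$. So all the terms in \eqref{equ:chain} vanish. Hence $P$ is a union of connected components of $I$, and $\cO_X(-N-I)$ has degree zero on each irreducible component of $P$. As $P$ is a disjoint union of trees of rational curves, $\cO_P(-N-I)$ is trivial.

We may thus regard $\omega|_P$ as a section $\omega_0$ of $\Omega^1_X(\log I)|_P$. Its residue along each $D_p\le P$ is a non-zero constant $\gamma_p$. Choose a rational function $g$ with divisor $D_p+G$, where $G$ contains neither $D_p$ nor any corner on $D_p$. Then $\omega_0-\gamma_p\,dg/g$ is a rational $1$-form on $D_p$. Its residue at $D_p\cap D_q$ is $\gamma_q$, for $D_q\le P$. Its other residues add up to $-\gamma_p\,G\cdot D_p=\gamma_pD_p^2$. The residue theorem gives
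\[
 \Big(\sum_{D_q\le P}\gamma_qD_q\Big)\cdot D_p=0\qquad\text{for all } D_p\le P .
\]
This is impossible, because the intersection matrix of $P$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:vanishing}]
Consider the $\C$-linear morphism of sheaves
\[
 \Phi:\cA=\cO_X\oplus T_X(-D)\to\cF,\qquad \Phi(g,\theta)=g\omega+L_\theta\omega .
\]
It induces the zero map on $H^1$, since $H^1(\cO_X)=0$ and $K$ is general.

Let $P$ be an effective cycle with local equation $f$. For $\theta\in T_X(-D)$ we have
\[
 L_{f\theta}\omega=f\big(L_\theta\omega+\omega(\theta)\,df/f\big),
\]
and $\omega(\theta)\,df/f$ lies in $\Omega^1_X(\log D)(-N-D)=\cF_{2N+D}\subset\cF$. So $\Phi$ maps $\cA(-P)$ to $\cF(-P)$. Write $P=P'+P''$, with $P'$ supported on $I$ and $P''$ supported on $D-I$. Then $\Phi$ induces a map $\cA|_P\to\cF|_P$, which restricts to
\[
 \Phi'':\cA(-P')/\cA(-P)\to\cF(-P')/\cF(-P).
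\]

We claim that $\Phi''$ is onto at the generic point of each $D_p\le P''$. At that point $W_p=2a$ is even, $\cF=t^a\Omega^1_X$, and $\omega=t^a(A\,dt+B\,du)$ with $B$ a unit. For $j\ge0$ and $g$ regular, we have $\Phi(t^jg,0)=t^jg\omega$ and
\[
 \Phi(0,t^{j+1}g\,\partial_u)\equiv(j+1)gB\,t^{a+j}dt\pmod{t^{j+1}\cF}.
\]
These elements span $t^j\cF/t^{j+1}\cF$ over $\C$, which proves the claim.

So the cokernel of $\Phi''$ is a direct sum of skyscraper sheaves, and has no $H^1$. The kernel is a sheaf of abelian groups on a Noetherian space of dimension at most one, so it has no $H^2$ \cite[III.2.7]{Ha}. Hence $\Phi''$ is onto on $H^1$.

By Lemma \ref{lem:invariant} applied to $P'$, the space $H^1(\cF(-P')/\cF(-P))$ maps onto $H^1(\cF|_P)$. Thus $H^1(\cA|_P)\to H^1(\cF|_P)$ is onto. So is $H^1(\cA)\to H^1(\cA|_P)$. The composition of these two maps factors through the zero map $H^1(\cA)\to H^1(\cF)$. We conclude that $H^1(\cF|_P)=0$ for all $P$. The theorem on formal functions \cite[III.11.1]{Ha} gives $H^1(\cF)=0$.
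\end{proof}

\section{The generic set of values}\label{sec:values}
\subsection{Case $E=\emptyset$}
The modules $\hO(v)$ and $H^0(\cF_W)$ are defined by conditions on a finite jet, so we pass freely between formal and polynomial forms. Let $K$ resolve $\Gamma$. For a cycle $W$, put
\[
 \Psi_v(W)=\chi(W)+\sum_i\big(v_i-1-\langle m,e^i\rangle\big)^+ .
\]
By \eqref{equ:chi1}, we have $H(v)=\min_W\Psi_v(W)$.

\begin{lem}\label{lem:upper}
We have $h_\Gamma(v)\le\Psi_v(W)$ for all $\Gamma\in\cC$, $v$ and $W$. If equality holds, then $w_p(\omega)\ge W_p$ for all $\omega\in\hO(v)$ and $p\in K$.
\end{lem}
\begin{proof}
Since $\cF_W\subset\Omega^1_X(-N)$, every section of $\cF_W$ satisfies $\nu_i\ge1+\langle m,e^i\rangle$. So $\nu_i\ge v_i$ imposes at most $(v_i-1-\langle m,e^i\rangle)^+$ linear conditions on $H^0(\cF_W)$. By Lemma \ref{lem:RR}, the codimension of $H^0(\cF_W)\cap\hO(v)$ in $\Omega$ is at most $\Psi_v(W)$. Both statements follow.
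\end{proof}

We now construct curves that attain the bound. Fix $\Gamma_\circ\in\cC$ and $\ell\ge1$. Enlarge the cluster $K$ of $\Gamma_\circ$ by adding the next $\ell$ infinitely near points of each branch. We call them the \emph{tail} of that branch. Each of them is proximate only to the preceding point. Let $p_i$ be the last point of the $i$-th tail.

By Proposition \ref{pro:general}, we can replace the enlarged cluster with a general cluster $K'$. Let $\Gamma_i$ be the image of a smooth germ that meets the exceptional divisor transversally at a smooth point lying on $D_{p_i}$. The multiplicities of $\Gamma_i$ are determined by the proximities. Hence $\Gamma^{(\ell)}=\bigcup\Gamma_i$ is equisingular to $\Gamma_\circ$, and belongs to $\cC$ in suitable coordinates. We still write $K$ for the part of $K'$ outside the tails. The marked exceptional divisors of $K$ for $\Gamma^{(\ell)}$ and $\Gamma_\circ$ are isomorphic, since the marked points become corners when the tails are blown up.

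\begin{pro}\label{pro:extremal}
Let $\Gamma=\Gamma^{(\ell)}$ and suppose that $v_i\le\ell$ for all $i$. For $p\in K'$, let $W_p$ be the minimum of $w_p$ on $\hO(v)$. Then:
\begin{enumerate}[(a)]
\item $h_\Gamma(v)=\chi(W)$, and $\sum_{p\in K'}m_pe^i_p\ge v_i-1$ for all $i$;
\item $h_\Gamma(v)=H(v)$;
\item if $W_p$ is even, then $2\le\rho_p\le I\cdot D_p-1$; in particular, $D_p$ meets at least three other components.
\end{enumerate}
\end{pro}
\begin{proof}
We first check that
\begin{equation}\label{equ:tail}
 \nu_i(\omega)\ge v_i\iff w_{p_i}(\omega)\ge2v_i-1 .
\end{equation}
The implication from right to left is clear. For the other one, take coordinates on the blow-up of $K$ in which the divisor is $t=0$ and the branch is $u=0$. Write $\omega=A\,dt+B\,du$, so that $\ord_tA(t,0)\ge v_i-1$. Blowing up the tail amounts to putting $u=t^\ell u'$, and gives
\[
 \omega=(A+\ell t^{\ell-1}u'B)\,dt+t^\ell B\,du' .
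\]
Since $\ell\ge v_i$, the two coefficients have orders at least $v_i-1$ and $v_i$ in $t$. This proves \eqref{equ:tail}.

(a) By \eqref{equ:tail}, we have $H^0(\cF_W)=\Omega\cap\hO(v)$. For each $p$, the forms with $w_p>W_p$ form a proper subspace, so some element of this space has type $W$. Theorem \ref{teo:vanishing} and Lemma \ref{lem:RR} give $h_\Gamma(v)=\chi(W)$. Also,
\[
 \sum_{p\in K'}m_pe^i_p=N\cdot\tilde\Gamma_i=\lfloor W_{p_i}/2\rfloor\ge v_i-1 .
\]

(b) Let $W^K$ be the cycle for $K$ given by $(m_p,\iota_p)_{p\in K}$. In \eqref{equ:chi2}, the terms of $\chi(W)$ indexed by $K$ add up to $\chi(W^K)$. The term of a point $p$ in a tail is one of
\[
 m_p^2+m_p,\qquad m_p^2,\qquad m_p^2+1,\qquad m_p^2-m_p+1,
\]
so it is at least $m_p^+$. By (a), the sum of the $m_p$ over the $i$-th tail is at least $v_i-1-\sum_{p\in K}m_pe_p^i$. Hence
\[
 h_\Gamma(v)=\chi(W)\ge\Psi_v(W^K)\ge H(v).
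\]
Lemma \ref{lem:upper} gives the reverse inequality.

(c) A form of type $W$ gives a non-zero section of \eqref{equ:quot}, so $\rho_p\ge2$. Since $W_p$ is even and the bounds in \eqref{equ:tail} are odd, the sections of $\cF_{W-D_p}$ still lie in $\hO(v)$. So $H^0(\cF_{W-D_p})=H^0(\cF_W)$. As $H^1(\cF_W)=0$, the quotient $\cF_{W-D_p}/\cF_W\simeq\cO_{D_p}(-N-I)$ has no sections. Its degree $\rho_p-I\cdot D_p$ is therefore negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:values}]
Lemma \ref{lem:upper} gives $h_\Gamma\le H$. So $h_\Gamma(v)=H(v)$ is a maximal rank condition, and the set $U_0$ of curves that satisfy it for all $v\in[0,c]^r$ is Zariski open. It contains $\Gamma^{(\ell)}$ for all $\ell\ge c$. By Lemma \ref{lem:box}, all the curves in $U_0$ have the same Hilbert function. Taking $\ell$ arbitrarily large in Proposition \ref{pro:extremal}(b), we see that this function is $H$. Thus $U=U_0$, and $\Gamma^{(c)}$ proves the last assertion.
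\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:branch}]
Let $\phi(m)$ be the left-hand side of the inequality in the statement. By \eqref{equ:chi2}, $\phi(m)=\chi(2N+D)$ for any resolving cluster that contains the support of $m$. We claim that
\begin{equation}\label{equ:branch}
 H(v)=\min\Big\{\phi(m):\sum m_je_j\ge v-1\Big\},
\end{equation}
where $m$ runs over the finitely supported sequences of integers. The inequality $\le$ follows from Lemma \ref{lem:upper}, applied to a curve in $U$.

For the other inequality, take $W$ as in Proposition \ref{pro:extremal}. Since $r=1$, every component of $D$ meets at most three others, and the last one meets only one. By part (c), the last coefficient of $W$ is odd, and $-(N+I)\cdot D_p=-1$ whenever $W_p$ is even. Subtract $D_p$ from $W$ for each such $p$ in turn. These operations do not change $N+I$, so the corresponding quotients \eqref{equ:quot} have degree $-1$, and $\chi$ does not change. Nor does the last coefficient. We reach a cycle $2N'+D$ with $\chi(2N'+D)=H(v)$ and $N'\cdot\tilde\Gamma\ge v-1$. This proves \eqref{equ:branch}.

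Replacing a negative $m_j$ with $0$ does not increase $\phi$, so we may assume that $m\ge0$. Finally, $H(v)=\sharp\{\lambda\in\Lambda_\Gamma:\lambda<v\}$, so $\lambda_k$ is the largest $v$ with $H(v)\le k$.
\end{proof}

\subsection{Case $E\ne\emptyset$}
We regard the components of $E$ as further branches. Let $K$ resolve $(\Gamma,E)$. Let $E'$ be the union of $\delta$ of the components of $E$. Given $v\in\Z^r$ and $V\in\Z$, extend $v$ to a vector $v^V$ by assigning $V$ to the components of $E'$ and $-V$ to the other components of $E$.

\begin{lem}\label{lem:E}
For $V$ large enough,
\[
 h_{\Gamma\cup E}(v^V)=h^{E'}_\Gamma(v)+\delta(V-1),\qquad H_{\Gamma\cup E}(v^V)=H_\Gamma^{E'}(v)+\delta(V-1).
\]
\end{lem}
\begin{proof}
The forms of value at least $V$ on the components of $E'$ make up the module $\hO_{E'}+\mm^{V-1}\hO$, whose codimension is $\delta(V-1)$. For large $V$ we have $\mm^{V-1}\hO\subset\hO(v)$, and the first equality follows.

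In the expression \eqref{equ:H} for $H_{\Gamma\cup E}(v^V)$, replace $z^+$ with $z$ in the terms of the components of $E'$, and with $0$ in the terms of the other components of $E$. This does not increase the expression, and its minimum becomes $H^{E'}_\Gamma(v)+\delta(V-1)$. At a fixed $m$ that realizes $H_\Gamma^{E'}(v)$, the replacement has no effect when $V$ is large. This gives the second equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:pairs}(a)]
Apply Theorem \ref{teo:values} to the class of $\Gamma\cup E$. By Lemma \ref{lem:E}, $h^E_\Gamma\le H^E$ on $\cC$. Moreover, after a change of coordinates that puts the smooth components corresponding to $E$ back on the axes, we get $\Gamma\in\cC$ such that
\begin{equation}\label{equ:allE}
 h^{E'}_\Gamma=H^{E'}\quad\text{for every union $E'$ of components of $E$.}
\end{equation}
So $U$ is non-empty. By Lemma \ref{lem:box}, it is defined by the maximal rank conditions $h^E_\Gamma(v)=H^E(v)$ for $v\in[0,c]^r$. Hence it is open.
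\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:blow}]
Choose $K$ containing all the points $q$. Then $K\setminus\{o\}$ is a disjoint union of clusters $K_q$, and $K_q$ resolves $(\tilde\Gamma_q,E^\iota_q)$ for both values of $\iota$. We have
\[
 H^E_\Gamma(v)=\min_W\big(\Psi_v(W)-\langle m,e^E\rangle\big).
\]
Expand $\chi$ by \eqref{equ:chi2}. The term of $o$ is $m_o(m_o+\iota_o-\delta_x-\delta_y)+1-\iota_o$. A point $p\in K_q$ is proximate to $o$ exactly when it lies on the strict transform of the exceptional line. So the multiplicity of $E^{\iota_o}_q$ at $p$ is $e^E_p+\iota_o$ if $p\to o$, and $e_p^E$ otherwise.

For fixed $(m_o,\iota_o)$, the remaining terms thus split into independent sums, one for each $q$. The minimum of the sum of $q$ is $H^{E_q^{\iota_o}}_{\tilde\Gamma_q}((v-m_o\mathbf e)_q)$.
\end{proof}

\section{Existence of nice bases}\label{sec:nice}
\subsection{Reduction modulo $x$}
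Multiplication by $x$ embeds $\hO_E/\hO_E(v-\bn)$ in $\hO_E/\hO_E(v)$. Hence
\[
 k(v):=\dim\hO_E/(\hO_E(v)+x\hO_E)=h^E_\Gamma(v)-h^E_\Gamma(v-\bn).
\]
For a given list, consider the condition
\[
 (*_v)\qquad \oO_1,\dots,\oO_{k(v)}\ \text{ is a basis of }\ \hO_E/(\hO_E(v)+x\hO_E).
\]
For a weight $\alpha$ and $s\in\mathbb R$, put $v(s)=(\lceil n_i(s+\alpha_i)\rceil)_i$. Then $\hO_E(v(s))$ is the set of forms in $\hO_E$ with $\nu^\alpha\ge s$.

\begin{pro}\label{pro:criterion}
$\Gamma$ has nice bases of all weights if and only if $(*_v)$ holds for all $v$. In this case, the values of a nice basis of weight $\alpha$ are
\begin{equation}\label{equ:sj}
 \nu^\alpha(\Omega_j)=s_j:=\max\{s\in\mathbb R:k(v(s))<j\}.
\end{equation}
\end{pro}
\begin{proof}
Assume $(*_v)$ for all $v$. The module $M=\hO_E/\cI_{E,\Gamma}$ has finite codimension in $\bigoplus_i\C[[t]]dt$, so it is free of rank $n$ over $\C[[x]]$. By Lemma \ref{lem:box} and Nakayama's lemma, $k(v)=n$ for large $v$, and $\oO_1,\dots,\oO_n$ is a basis of $M$.

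The function $k(v(s))$ is non-decreasing and left-continuous, and goes from $0$ to $n$. So $s_1\le\dots\le s_n$ are well defined, and $k(v(s))=\sharp\{j:s_j<s\}$.

By $(*_{v(s_j)})$ and Nakayama's lemma, $\oO_1,\dots,\oO_{j-1}$ generate the $\C[[x]]$-module $\hO_E/\hO_E(v(s_j))$, which has finite length. So there is a form
\[
 \Omega_j\in\oO_j+\sum_{l<j}\C[x]\oO_l\qquad\text{with}\qquad\nu^\alpha(\Omega_j)\ge s_j .
\]
These forms satisfy (i) and (iii) in Definition \ref{def:nice}. For every $s$,
\begin{equation}\label{equ:incl}
 \cI_{E,\Gamma}\oplus\bigoplus_jx^{\lceil s-s_j\rceil^+}\C[[x]]\Omega_j\ \subset\ \hO_E(v(s)).
\end{equation}
Since $v(s-1)=v(s)-\bn$, the codimension of the left-hand side is
\[
 \sum_j\lceil s-s_j\rceil^+=\sum_{l\ge0}\sharp\{j:s_j<s-l\}=\sum_{l\ge0}k(v(s-l))=h^E_\Gamma(v(s)).
\]
So \eqref{equ:incl} is an equality for all $s$. This gives $\nu^\alpha(\Omega_j)=s_j$, (ii) and (iv).

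Conversely, take a nice basis of weight $\alpha$. By (i) and (ii), the forms $\Omega_j$ with $\nu^\alpha(\Omega_j)<s$ give a basis of $\hO_E/(\hO_E(v(s))+x\hO_E)$. They form an initial segment by (iv). This gives \eqref{equ:sj}, and also $(*_{v(s)})$ by (iii). Every $v$ is $v(0)$ for the weight $\alpha_i=v_i/n_i$.
\end{proof}

\begin{rem}\label{rem:open}
On $U$, the numbers $k(v)$, and hence the $s_j$, are constant. Condition $(*_v)$ says that the forms $x^l\oO_j$ with $j\le k(v)$ span a space of dimension $H^E(v)$ modulo $\hO_E(v)$. So it is Zariski open in $U$. By Lemma \ref{lem:box}, only finitely many $v$ matter. Thus, to obtain nice bases generically, it suffices to find for each $v$ one curve in $U$ that satisfies $(*_v)$. We shall do so by changing coordinates, which does not affect the Hilbert function.
\end{rem}

\begin{rem}\label{rem:poly}
Fix $\alpha$. The coefficients of $\Omega_j$ solve a finite linear system whose entries are polynomials in the coefficients of $\Gamma$. If the system is solvable generically, Cramer's rule gives a rational solution. After clearing denominators, we obtain a nice basis that depends polynomially on $\Gamma$ in a non-empty open set.
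\end{rem}

\subsection{Case $E=\emptyset$}\label{sub:empty}
Suppose that $\omega$ has multiplicity $s$ and initial part $A_sdx+B_sdy$. Then $w_o(\omega)=2s+1$ if $xA_s+yB_s\ne0$, and $w_o(\omega)=2s+2$ otherwise.

\begin{lem}\label{lem:mult}
If $\Gamma\in U$, then $w_o(\omega)\ge k(v)$ for all $\omega\in\hO(v)$.
\end{lem}
\begin{proof}
Let $W$ minimize $\Psi_{v-\bn}$. Adding $2\overline D_o$ to $W$ increases $m_o$ by one. Since $e^i_o=n_i$ and $W_o=2m_o+\iota_o$, equation \eqref{equ:chi2} gives
\[
 H(v)\le\Psi_v(W+2\overline D_o)=H(v-\bn)+W_o+1 .
\]
So $k(v)\le W_o+1$. If $k(v)\le W_o$, we are done, because $w_o\ge W_o$ on $\hO(v-\bn)\supset\hO(v)$ by Lemma \ref{lem:upper}. Otherwise $W+2\overline D_o$ minimizes $\Psi_v$, and the same lemma gives $w_o\ge W_o+2$ on $\hO(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:nice}]
Fix $v$ and $\Gamma\in U$, and put $k=k(v)$. Let $Q$ be the image of $\hO(v)$ in $G=\hO/x\hO=\C[[y]]dx\oplus\C[[y]]dy$. It is a $\C[[y]]$-submodule of codimension $k$. This remains true in any coordinates in which $x=0$ is not tangent to $\Gamma$.

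\textbf{Case $k=2s$.} Condition $(*_v)$ is the same for both lists, and we may assume that $s\ge1$. By Lemma \ref{lem:mult}, every $\omega\in\hO(v)$ satisfies
\[
 \omega\equiv R(x,y)(y\,dx-x\,dy)\pmod{\mm^s\hO},
\]
where $R$ is homogeneous of degree $s-2$, and $R=0$ if $s=1$. So $Q$ lies in the submodule $G'$ generated by $y^{s-1}dx$ and $y^sdy$, which has codimension $2s-1$. It follows that
\[
 Q=\C\,(a\,y^{s-1}dx+b\,y^sdy)+yG',\qquad(a,b)\ne(0,0).
\]
Condition $(*_v)$ holds if $b\neq0$, that is, if some form in $\hO(v)$ restricts to $x=0$ with order exactly $s$.

Let $\omega\in\hO(v)$ have image $a\,y^{s-1}dx+b\,y^sdy$, so that $R(0,1)=a$. Its restriction to $x=zy^2$ is $((az+b)y^s+\cdots)dy$. Thus $(*_v)$ holds in the coordinates $(x-zy^2,y)$ for generic $z\in\C$.

\textbf{Case $k=2s+1$.} By Lemma \ref{lem:mult}, $\hO(v)\subset\mm^s\hO$. So $Q$ has codimension one in $y^sG$, and
\[
 Q=\C\,y^s(a\,dx+b\,dy)+y^{s+1}G,\qquad(a,b)\ne(0,0).
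\]
For the transposed list, $(*_v)$ holds if $a\ne0$. In the coordinates $(x,y-zx)$, the number $a$ becomes $a+zb$, which is non-zero for generic $z$. By Proposition \ref{pro:criterion} and Remark \ref{rem:open}, part (a) is proved.

For the standard list, $(*_v)$ holds if $b\ne0$. Suppose that there are at most two tangent lines, and take $\Gamma=\Gamma^{(\ell)}$ with $\ell$ large. Then $D_o$ meets at most two other components. By Proposition \ref{pro:extremal}(c), the minimum of $w_o$ on $\hO(v)$ is odd. Since $Q\not\subset y^{s+1}G$, this minimum is $2s+1$. So some form in $\hO(v)$ has $xA_s+yB_s\ne0$. Its restriction to a generic line $x=zy$ has order $s$. Hence $b\neq0$ in the coordinates $(x-zy,y)$. This proves the first half of (b).

\textbf{Three tangent lines.} Let $\Gamma\in\cC$ be arbitrary. Choose three branches with different tangents. Put $v_i=2n_i+1$ for them, and $v_i=0$ for the others. If $\omega\in\hO(v)$, its constant part vanishes on three directions, so it is zero. Then the quadratic form $xA_1+yB_1$ vanishes on three directions, so it is zero too. Conversely, these conditions imply $\omega\in\hO(v)$. Therefore
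\begin{equation}\label{equ:radial}
 \hO(v)=\C\,(y\,dx-x\,dy)+\mm^2\hO .
\end{equation}
So $k(v)=3$, while the third form $y\,dx$ of the standard list lies in $\hO(v)+x\hO$. Thus $(*_v)$ fails, and there is no nice basis of weight $(v_i/n_i)_i$.
\end{proof}

\subsection{Case $E\neq\emptyset$}
\begin{proof}[Proof of Theorem \ref{teo:pairs}(b)]
The case $E=\emptyset$ is Theorem \ref{teo:nice}(b).

\textbf{Case $E=\{y=0\}$.} For large $V$ we have the decompositions of $\C[[x]]$-modules
\[
 \hO=\C[[x]]dx\oplus\hO_E,\qquad \hO(v^V)=x^{V-1}\C[[x]]dx\oplus\hO_E(v),
\]
where $\hO(v^V)$ refers to the curve $\Gamma\cup E$. The standard list for $E$ is the standard list for $\emptyset$ without its first term $dx$. So $(*_v)$ for $(\Gamma,E)$ is equivalent to $(*_{v^V})$ for $(\Gamma\cup E,\emptyset)$.

If $\Gamma\cup E$ has at most two tangent lines, the latter condition was obtained in subsection \ref{sub:empty} by changing only the coordinate $x$. So we can start from coordinates in which the branch corresponding to $E$ is $y=0$, and keep this equation.

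If there are at least three tangent lines, choose two branches of $\Gamma$ that are transverse to each other and to $E$. Put $v_i=2n_i+1$ for them, and $v_i=0$ for the others. Then $\hO_E(v)$ is the intersection of $\hO_E$ with the right-hand side of \eqref{equ:radial}. So $k(v)=2$ and $\oO_2=y\,dx\in\hO_E(v)+x\hO_E$. Thus $(*_v)$ fails for every $\Gamma\in\cC$.

\textbf{Case $\delta_x=1$.} Fix $v$ and take $\Gamma$ as in \eqref{equ:allE}. Let $E'$ be obtained from $E$ by removing $x=0$. Put $\omega_1=y^{\delta_y}dx$ and $\omega_2=x\,dy$. Then $\hO_E=\langle\omega_1,\omega_2\rangle$ and $x\hO_{E'}=\langle x\omega_1,\omega_2\rangle$. The image $Q$ of $\hO_E(v)$ in $\hO_E/x\hO_E=\C[[y]]\omega_1\oplus\C[[y]]\omega_2$ has a basis of the form
\[
 y^a\omega_1+g(y)\omega_2,\qquad y^b\omega_2,
\]
with $a+b=k:=k(v)$. Here $a$ is the codimension of $\hO_E(v)+x\hO_{E'}$ in $\hO_E$. Hence
\[
 a=H^E(v)-H^{E'}(v-\bn),\qquad b=H^{E'}(v-\bn)-H^E(v-\bn).
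\]

We claim that $a\le b+1-\delta_y$. Let $e\in\Z^K$ be the vector of multiplicities of $x=0$, so that $e^E=e+e^{E'}$. By Noether's formula, $\langle e,e^i\rangle=n_i$ and $\langle e,e^{E'}\rangle=\delta_y$. Moreover $\rho_p(e)=0$ for all $p$ but one, for which it equals $1$. Thus
\[
 \psi(m+e)\le\psi(m)+2\langle m,e\rangle+\langle e,e\rangle+1 .
\]
Let $m$ realize the minimum $H^{E'}(v-\bn)$. Using $m+e$ as a candidate for $H^E(v)$, and $m$ as a candidate for $H^E(v-\bn)$, we obtain
\[
 a\le\langle m,e\rangle+1-\delta_y,\qquad b\ge\langle m,e\rangle .
\]
This proves the claim.

The first $k$ forms of the standard list are the $y^j\omega_1$ with $j<a'$ and the $y^j\omega_2$ with $j<b'$, where $a'=\lfloor(k+1-\delta_y)/2\rfloor$ and $b'=k-a'$. By the claim, $d=a'-a=b-b'$ is non-negative. If $d=0$, condition $(*_v)$ is clear.

Let $d\ge1$ and write $g=\sum g_ly^l$, with $g_l=0$ for $l<0$. Suppose that an element $R_1(y)(y^a\omega_1+g\omega_2)+R_2(y)y^b\omega_2$ of $Q$ lies in the span of those $k$ forms. Then $R_1$ is a polynomial of degree less than $d$, and $R_1g$ has no terms of degrees $b',\dots,b'+d-1$. If the matrix
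\[
 T=(g_{b'+i-j})_{0\le i,j<d}
\]
is invertible, this forces $R_1=0$ and then $R_2=0$. So $(*_v)$ holds whenever $T$ is invertible.

Since $b'\ge a'-1+\delta_y\ge a+\delta_y$, the integer $l=b'-a-\delta_y+1$ is positive. Replace $x$ with $xu$, where $u=\exp(zy^l/l)$. This preserves $E$ and $x\hO_E$. The new generators are
\[
 \omega_1'=u\,(\omega_1+zy^{b'-a}\omega_2),\qquad\omega_2'=u\,\omega_2 .
\]
So $g$ becomes $g-zy^{b'}$, and $T$ becomes $T-z\,\mathrm{Id}$, which is invertible for generic $z$. By Proposition \ref{pro:criterion} and Remark \ref{rem:open}, the proof is complete.
\end{proof}

\end{document}
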